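\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\fpt}{fpt}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Fe}{F^{e}_{*}}
\newcommand{\ai}{\mathrm{a}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conjecture}[thm]{Conjecture}

\title[The Hirose--Watanabe--Yoshida criterion]{A short algebraic proof of the Hirose--Watanabe--Yoshida criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A standard graded strongly $F$-regular ring is Gorenstein exactly when its $F$-pure threshold is the negative of its $\ai$-invariant. This was conjectured by Hirose, Watanabe and Yoshida, and Pande completed the proof using intersection theory. We give a short algebraic proof, which also covers her extension to normal $F$-pure section rings. It replaces the projective geometry by a pigeonhole estimate and linear algebra. The same method proves the local version conjectured by Singh, Takagi and Varbaro.
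\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p>0$, the singularities of a ring can be measured by asking which maps built from \emph{Frobenius} split. The rings with the most splittings are the \emph{strongly $F$-regular} rings of Hochster and Huneke \cite{HH89}. For a local or graded ring $(S,\fm)$, the \emph{$F$-pure threshold} $\fpt(S)$ of Takagi and Watanabe \cite{TW} records how deep in the powers of $\fm$ one can go and still find an element that splits off (Definition~\ref{dfn:fpt}).

A strongly $F$-regular ring is Cohen--Macaulay, but it may fail to be Gorenstein. Hirose, Watanabe and Yoshida predicted that, for standard graded rings, this failure shows up as a gap between the $F$-pure threshold and the negative of the following invariant.

\begin{dfn}[\cite{GW}]
If $S$ is an $\NN$-graded ring of dimension $d$ over a field $S_0$, and $\fm=S_{>0}$, its \emph{$\ai$-invariant} is
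\[ \ai(S)=\max\{n\in\ZZ \mid [H^d_\fm(S)]_n\neq 0\}. \]
\end{dfn}

\begin{conjecture}[{\cite[Conjecture 1.1]{HWY}}]\label{conj}
For a strongly $F$-regular standard graded algebra $S$ over an $F$-finite field:
\begin{enumerate}
\item[(a)] $\fpt(S)\leq-\ai(S)$;
\item[(b)] equality holds precisely when $S$ is Gorenstein.
\end{enumerate}
\end{conjecture}

The conjecture is now a theorem, the last step being due to Pande \cite{Pan}. Our aim is to give a simpler proof of all of it.

\begin{mainthm}[\cite{DSNB,Pan}]
Every strongly $F$-regular standard graded algebra $S$ over an $F$-finite field of characteristic $p>0$ satisfies $\fpt(S)\leq-\ai(S)$, with equality if and only if $S$ is Gorenstein.
\end{mainthm}

We prove this in the form of Theorem~\ref{thm:graded}, which contains the more general statement for normal $F$-pure section rings in \cite[Theorem 3.1]{Pan}. The implication that starts from $\fpt(S)=-\ai(S)$ turns out to need no hypothesis on the degrees of the generators of $S$.

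\medskip

The conjecture was established in the following stages.
\begin{itemize}
\item Toric rings were treated in \cite{HWY}, and Hibi rings by Chiba and Matsuda \cite{CM}.
\item De Stefani and N\'u\~nez-Betancourt \cite{DSNB} proved (a), and the equality for Gorenstein rings, with $F$-purity in place of strong $F$-regularity.
\item Singh, Takagi and Varbaro \cite{STV} extended (a) to arbitrary $\NN$-gradings. They proved that equality makes a normal $F$-pure standard graded ring quasi-Gorenstein, provided that its anti-canonical algebra is Noetherian.
\item Pande \cite{Pan} removed that proviso. Hers is the closest work to ours, and the only earlier unconditional proof we know. She converts splittings into effective Weil divisors on $\Proj(S)$, and controls a limit of these divisors by Kleiman's intersection theory.
\end{itemize}

Our proof stays inside the graded canonical module $\omega$. As in \cite{Pan}, we choose an element of $\omega$ of least degree and apply duality for Frobenius to a sequence of splittings. Regarding $\omega$ as a fractional ideal in which the chosen element is $1$, we obtain nonzero elements $g_e\in\omega$ with
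\[ g_e\,u^{p^e}\in\omega\qquad\text{for all } u\in\omega. \]
The new point is that, when $\fpt(S)=-\ai(S)$, \emph{all the $g_e$ lie in one finite-dimensional vector space}. They then behave like a single multiplier, and normality gives $u\in S$. Thus $\omega=S$. No intersection theory, vanishing theorem, Castelnuovo--Mumford regularity or extension of the base field is needed.

The two elementary tools behind this step are not new, and we prove both in full. The bound on the degrees of the $g_e$ comes from a pigeonhole estimate of De Stefani, N\'u\~nez-Betancourt and Smirnov \cite[Section 2.3]{DSNBS}, which builds on \cite[Lemma 3.3]{DSNBP}. The use of normality adapts the familiar valuation argument showing that principal ideals in a normal domain are tightly closed (cf.\ \cite{HH90}). Maps of the form $u\mapsto gu^{p^e}$ on $\omega$ also appear in the proof of \cite[Theorem 3.10]{STV}.

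Singh, Takagi and Varbaro proposed a version of Conjecture~\ref{conj} for local rings \cite[Conjecture 3.7]{STV}, which is left open in \cite{Pan}. Our argument proves it too, once finite-dimensionality is replaced by Chevalley's lemma. This is done in Section~\ref{sec:local}, on which the Main Theorem does not depend.

\section{Preliminaries}

\begin{notation}
Rings are commutative, Noetherian and of characteristic $p>0$. We write $q=p^e$, where $e\geq1$. A \emph{graded ring} is an $\NN$-graded ring $S$, finitely generated over an $F$-finite field $k=S_0$, and we put $\fm=S_{>0}$. We set $\fm^n=S$ for $n\leq0$.
\end{notation}

\subsection{Frobenius, $F$-purity and $F$-regularity}

For a module $M$ over a ring $R$, let $\Fe M=\{\Fe x\mid x\in M\}$ be the group $M$ with the action $r\cdot\Fe x=\Fe(r^qx)$. In the graded case, $\Fe x$ is given degree $(\deg x)/q$. One calls $R$ \emph{$F$-finite} when the $R$-modules $\Fe R$ are finitely generated. Our graded rings have this property.

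An $F$-finite domain $R$ is \emph{$F$-pure} if for some (equivalently, every) $e$ there is an $R$-linear map $\Fe R\to R$ taking $\Fe1$ to $1$. It is \emph{strongly $F$-regular} if for each $f\neq0$ there are an $e$ and an $R$-linear map $\Fe R\to R$ taking $\Fe f$ to $1$. Strongly $F$-regular rings are $F$-pure, normal and Cohen--Macaulay \cite{HH89,HH94}.

\subsection{The $F$-pure threshold}

Let $(R,\fm)$ be an $F$-finite, $F$-pure domain that is local or graded. Its splitting ideals are
\[ I_e=\{f\in R\mid \varphi(\Fe f)\in\fm\text{ for every }\varphi\in\Hom_R(\Fe R,R)\}. \]
Each $I_e$ is a proper ideal containing the $q$-th power of every element of $\fm$. In the local case, $f\notin I_e$ means that the map $R\to\Fe R$, $1\mapsto\Fe f$, splits.

\begin{dfn}[\cite{TW}]\label{dfn:fpt}
Put $\nu_e=\max\{n\mid\fm^n\not\subseteq I_e\}$. The \emph{$F$-pure threshold} of $R$ is
\[ \fpt(R)=\lim_{e\to\infty}\frac{\nu_e}{p^e}. \]
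\end{dfn}

Since $\Hom_R(\Fe R,R)$ commutes with localization and completion, the numbers $\nu_e$ do not change when $R$ is localized or completed at $\fm$.

\begin{lem}[{\cite[Section 2.3]{DSNBS}}]\label{lem:pigeon}
If $\fm=(x_1,\dots,x_\mu)$, then $\nu_e\geq q\fpt(R)-\mu$ for every $e$.
\end{lem}

\begin{proof}
Let $r=p^{e'}$. Choose a monomial $x^\alpha$ with $|\alpha|=\sum_i\alpha_i=\nu_{e+e'}$ and a map $\varphi\in\Hom_R(F^{e+e'}_*R,R)$ with $\varphi(F^{e+e'}_*x^\alpha)\notin\fm$. Write $\alpha=r\beta+\gamma$ with $0\leq\gamma_i<r$. The $R$-linear map
\[ \Fe R\to R,\qquad \Fe s\mapsto\varphi\bigl(F^{e+e'}_*(s^rx^\gamma)\bigr) \]
shows that $x^\beta\notin I_e$, so $|\beta|\leq\nu_e$. Hence $\nu_{e+e'}=r|\beta|+|\gamma|\leq r(\nu_e+\mu)$. Divide by $r$ and let $e'\to\infty$.
\end{proof}

\section{Proof of the Main Theorem}

A normal local ring is \emph{quasi-Gorenstein} if its canonical module is free, and a normal graded ring $S$ is called so if $S_\fm$ is. We shall prove the following statement.

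\begin{thm}\label{thm:graded}
Let $S$ be a normal, $F$-pure graded domain, and put $a=-\ai(S)$.
\begin{enumerate}
\item One has $\fpt(S)\leq a$.
\item If $\fpt(S)=a$, then $S$ is quasi-Gorenstein.
\item If $S$ is quasi-Gorenstein and is a finite module over $k[S_1]$, then $\fpt(S)=a$.
\end{enumerate}
\end{thm}

The Main Theorem follows, since a standard graded ring equals $k[S_1]$, and a Cohen--Macaulay ring is Gorenstein exactly when it is quasi-Gorenstein. The finiteness in (3) also holds whenever $S$ has a system of parameters of degree one, so we recover \cite[Theorem 3.1]{Pan}. For the section rings considered there, take $k$ to be $S_0$, which is a finite extension of the ground field and hence $F$-finite.

\subsection{The graded canonical module}

Let $S$ be as in Theorem~\ref{thm:graded}, with dimension $d$ and fraction field $K$. Put $H=H^d_\fm(S)$, and write $(-)^\vee$ for the graded $k$-dual. The graded canonical module of $S$ is $\omega=H^\vee$ \cite{GW}, so \emph{$a$ is the least degree in which $\omega$ is nonzero}. Its localization $\omega_\fm$ is a canonical module of $S_\fm$. Up to a shift, $\omega$ is $\Hom_A(S,A)$ for a graded Noether normalization $A\subseteq S$. In particular it is finitely generated and torsion-free of rank one.

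We need the standard duality for Frobenius: there is a degree-preserving isomorphism of $\Fe S$-modules
\begin{equation}\label{eq:duality}
\Hom_S(\Fe S,\omega)\cong\Fe\omega.
\end{equation}
Indeed, $\Hom_S(\Fe S,H^\vee)\cong(\Fe S\otimes_SH)^\vee\cong(\Fe H)^\vee\cong\Fe(H^\vee)$. These three steps use adjunction, right exactness of $H^d_\fm$, and $\Hom_k(\Fe k,k)\cong\Fe k$, respectively.

Fix $0\neq w\in\omega_a$, and embed $\omega$ in $K$ by sending $w$ to $1$. Then
\[ S\subseteq\omega\subseteq K. \]
We keep the grading of $\omega$, so that $S_n\subseteq\omega_{n+a}$. As $w\notin\fm\omega$, the graded Nakayama lemma shows that \emph{$S$ is quasi-Gorenstein if and only if $\omega=S$}.

\subsection{Dualizing a homogeneous splitting}

\begin{lem}\label{lem:dual}
If $f\in S_n\setminus I_e$, then there is a nonzero $g\in\omega_{qa-n}$ such that $u\mapsto\Fe(gu^q)$ defines a split injection of $S$-modules $\omega\to\Fe\omega$. In particular, $gu^q\in\omega$ for all $u\in\omega$.
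\end{lem}

\begin{proof}
Choose $\varphi\colon\Fe S\to S$ with $\varphi(\Fe f)\notin\fm$. Passing to a homogeneous component and scaling, we may assume that $\varphi$ has degree $-n/q$ and that $\varphi(\Fe f)=1$. Then $\varphi$ is a split surjection. Applying $\Hom_S(-,\omega)$ and \eqref{eq:duality} gives a split injection $\psi\colon\omega\to\Fe\omega$ of degree $-n/q$. Thus $\psi(1)=\Fe g$ with $0\neq g\in\omega_{qa-n}$. For $u=s/t\in\omega$, with $s,t\in S$, write $\psi(u)=\Fe h$. The equation $t\psi(u)=s\psi(1)$ reads $t^qh=s^qg$, so $h=gu^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Let $x_1,\dots,x_\mu$ be homogeneous generators of $\fm$. For each $e$, some monomial $x^\alpha$ with $|\alpha|=\nu_e$ lies outside $I_e$, and its degree is at least $\nu_e$. Let $g_e\in\omega$ be the nonzero element that Lemma~\ref{lem:dual} attaches to it. By Lemma~\ref{lem:pigeon}, the degree of $g_e$ in $\omega$ satisfies
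\begin{equation}\label{eq:key}
a\;\leq\;\deg g_e\;\leq\;qa-\nu_e\;\leq\;q\bigl(a-\fpt(S)\bigr)+\mu.
\end{equation}

(1) Divide \eqref{eq:key} by $q$ and let $e\to\infty$.

(2) If $\fpt(S)=a$, then \eqref{eq:key} puts every $g_e$ in the finite-dimensional $k$-vector space $V=\omega_a\oplus\dots\oplus\omega_\mu$. Each $u\in\omega$ satisfies $g_eu^q\in\omega$ for all $e$, so $u\in S$ by Lemma~\ref{lem:normal} below. Hence $\omega=S$.

(3) Suppose $\omega=S$. Lemma~\ref{lem:dual} with $f=1$ gives $g\in\omega_{qa}=S_{(q-1)a}$ such that $S\to\Fe S$, $1\mapsto\Fe g$, splits. So $g\notin I_e$. If $S$ is generated as a $k[S_1]$-module in degrees at most $b$, then $S_n\subseteq\fm^{n-b}$ for all $n$. Therefore $\nu_e\geq(q-1)a-b$ for all $e$, and $\fpt(S)\geq a$. Now apply (1).
\end{proof}

It remains to prove the lemma used in (2).

\begin{lem}\label{lem:normal}
Let $V\subseteq K$ be a finite-dimensional $k$-subspace, and let $u\in K$. If for every $e$ there is a nonzero $g_e\in V$ with $g_eu^q\in\omega$, then $u\in S$.
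\end{lem}

\begin{proof}
Let $v$ be the discrete valuation of a height one prime of $S$. It is bounded below on $\omega$, because $\omega$ is finitely generated. It is trivial on $k$, so nonzero elements with distinct values are linearly independent over $k$. Hence $v$ takes only finitely many values on $V\setminus\{0\}$. It follows that
\[ q\,v(u)=v(g_eu^q)-v(g_e) \]
is bounded below independently of $e$, and so $v(u)\geq0$. This holds for every such $v$, and $S$ is normal, so $u\in S$.
\end{proof}

The proof of the Main Theorem is now complete.

\subsection{The local case}\label{sec:local}

Let $(R,\fm)$ be an $F$-finite, $F$-pure, normal local ring of dimension $d$, and let $F$ denote the Frobenius action on $H=H^d_\fm(R)$. The role of $-\ai(S)$ is played by the \emph{$F$-injective threshold} $c(\fm)$ of \cite[Definition 3.1]{STV}. This is the supremum of the $t\geq0$ such that every nonzero $z\in H$ satisfies
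\[ \fm^{\lceil t(p^e-1)\rceil}F^e(z)\neq0\quad\text{for infinitely many }e. \]
The next statement is \cite[Conjecture 3.7]{STV}. We know of no earlier proof.

\begin{thm}
The ring $R$ is quasi-Gorenstein if and only if $\fpt(R)=c(\fm)$.
\end{thm}

\begin{proof}
Equality for quasi-Gorenstein $R$ is \cite[Lemma 3.3(3)]{STV}. We suppose that $R$ is not quasi-Gorenstein and show that $c(\fm)>\fpt(R)$.

As $R$ is excellent \cite{Kun}, completion preserves our hypotheses. It changes neither threshold, so we assume that $R$ is complete. The canonical module $\omega$ is then the Matlis dual of $H$, and it is finitely generated and torsion-free of rank one. Local duality gives an $\Fe R$-linear isomorphism $\Hom_R(\Fe R,\omega)\cong\Fe\omega$. Under it, evaluation at $\Fe1$ becomes the Matlis dual $T_e\colon\Fe\omega\to\omega$ of $F^e\colon H\to\Fe H$.

Let $\fm$ have $\mu$ generators, and put $N_e=\nu_e+\mu+1$. We claim that
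\begin{equation}\label{eq:local}
\omega=T_e\bigl(\Fe(\fm^{N_e}\omega)\bigr)\qquad\text{for }e\gg0.
\end{equation}
By finite generation, it suffices to show that a given nonzero $w\in\omega$ lies in the right-hand side for $e\gg0$. Embed $\omega$ in the fraction field of $R$ so that $w=1$. Choose $f_e\in\fm^{\nu_e}$ and $\varphi_e\colon\Fe R\to R$ with $\varphi_e(\Fe f_e)=1$. As in Lemma~\ref{lem:dual}, the dual of $\varphi_e$ is a map $\omega\to\Fe\omega$ of the form $u\mapsto\Fe(g_eu^q)$. Here $\Fe g_e$ corresponds to the homomorphism $\varphi_e(-)\,w$, so
\[ w=T_e\bigl(\Fe(f_eg_e)\bigr). \]

Since $\omega\neq R$ and $R$ is normal, some $u\in\omega$ has $v(u)<0$ for the valuation $v$ of some height one prime. As $g_eu^q\in\omega$ and $v$ is bounded below on $\omega$, we get $v(g_e)\to\infty$. Chevalley's lemma \cite[Lemma 7]{Che} says that a descending chain of ideals of $R$ with zero intersection eventually lies in any given power of $\fm$. Since $\omega$ is isomorphic to an ideal, this and the Artin--Rees lemma give
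\[ \{x\in\omega\mid v(x)\geq j\}\subseteq\fm^{\mu+1}\omega\qquad\text{for }j\gg0. \]
Thus $f_eg_e\in\fm^{N_e}\omega$ for $e\gg0$, which proves \eqref{eq:local}.

Fix one such $e$, and put $t=N_e/(q-1)$. By Matlis duality, \eqref{eq:local} says that for each nonzero $z\in H$ there is an $s\in\fm^{N_e}$ with $sF^e(z)\neq0$. Apply this $j$ times. Since $N_e(1+q+\dots+q^{j-1})=t(q^j-1)$, we obtain $\fm^{t(q^j-1)}F^{je}(z)\neq0$ for all $j\geq1$. Hence $c(\fm)\geq t$. Finally, Lemma~\ref{lem:pigeon} gives $N_e>q\fpt(R)$, so $t>\fpt(R)$.
\end{proof}

\begin{thebibliography}{DSNBP18}

\bibitem[Che43]{Che}
C.~Chevalley, \emph{On the theory of local rings}, Ann. of Math. (2) \textbf{44} (1943), 690--708.

\bibitem[CM15]{CM}
T.~Chiba and K.~Matsuda, \emph{Diagonal $F$-thresholds and $F$-pure thresholds of Hibi rings}, Comm. Algebra \textbf{43} (2015), 2830--2851.

\bibitem[DSNB18]{DSNB}
A.~De Stefani and L.~N\'u\~nez-Betancourt, \emph{$F$-thresholds of graded rings}, Nagoya Math. J. \textbf{229} (2018), 141--168.

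\bibitem[DSNBP18]{DSNBP}
A.~De Stefani, L.~N\'u\~nez-Betancourt and F.~P\'erez, \emph{On the existence of $F$-thresholds and related limits}, Trans. Amer. Math. Soc. \textbf{370} (2018), 6629--6650.

\bibitem[DSNBS26]{DSNBS}
A.~De Stefani, L.~N\'u\~nez-Betancourt and I.~Smirnov, \emph{The defect of the $F$-pure threshold}, Adv. Math. (2026); arXiv:2501.13613.

\bibitem[GW78]{GW}
S.~Goto and K.-i.~Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem[HH89]{HH89}
M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France (N.S.) \textbf{38} (1989), 119--133.

\bibitem[HH90]{HH90}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[HH94]{HH94}
M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

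\bibitem[HWY14]{HWY}
D.~Hirose, K.-i.~Watanabe and K.-i.~Yoshida, \emph{$F$-thresholds versus $a$-invariants for standard graded toric rings}, Comm. Algebra \textbf{42} (2014), 2704--2720.

\bibitem[Kun76]{Kun}
E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

\bibitem[Pan25]{Pan}
S.~Pande, \emph{The $F$-pure threshold versus the $a$-invariant for standard graded rings}, arXiv:2508.04940 (2025).

\bibitem[STV17]{STV}
A.~K.~Singh, S.~Takagi and M.~Varbaro, \emph{A Gorenstein criterion for strongly $F$-regular and log terminal singularities}, Int. Math. Res. Not. IMRN (2017), no.~21, 6484--6522. Numbering as in arXiv:1603.08422.

\bibitem[TW04]{TW}
S.~Takagi and K.-i.~Watanabe, \emph{On $F$-pure thresholds}, J. Algebra \textbf{282} (2004), 278--297.

\end{thebibliography}
\end{document}
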